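\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{A merger-independent floor on the gravitational-wave echo background,\\ and an optimal search for near-horizon structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reflecting structures near black-hole horizons would add echoes to the stochastic background of binary mergers. Predictions of this background, and existing limits on the reflectivity, rely on a model of the wave that the merger sends toward the horizon. We remove that model, assuming only that the wave ends in the ringdown of the remnant. For a Kerr remnant we sum the background to all orders in the reflectivity, bound its dependence on the location of the structure, and prove a sharp lower bound on its level. The echo energy is at least the ringdown energy times a weighted geometric mean of the power reflectivity, times a constant $\xi$ that we bound explicitly for zero spin. We then construct an estimator of the reflectivity that is unbiased for every merger waveform and needs no merger rate. Its variance is the smallest possible and is fixed by the same $\xi$ for any noise curve. In an idealized catalog of $10^5$ mergers per year, its guaranteed signal-to-noise ratio is over a hundred times that of a background search.
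\end{abstract}

\maketitle

\noindent {\it Introduction.--} A classical black hole (BH) absorbs whatever reaches its horizon. Several proposals for reconciling BHs with quantum mechanics place a structure just outside the horizon, and such a structure may reflect gravitational waves (GWs). A binary merger would then be followed by echoes~\cite{Cardoso,Mark}. Searches have so far found no significant evidence for them~\cite{Miani,LVK}.

Du and Chen~\cite{DuChen} proposed to look for echoes in the stochastic GW background (SGWB). They modeled the merger as a particle plunging into a Schwarzschild BH and studied two barrier shapes numerically. They found a background proportional to the power reflectivity $|\R|^2$ when this is small, and insensitive to the location and shape of the barrier. Given the merger rate, they forecast a third-generation sensitivity $|\R|^2\approx3\times10^{-3}$. (Unstable reflectors produce a different background~\cite{Barausse}.)

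Echoes have since been computed for spinning remnants~\cite{Maggio,Xin}, but their strength depends on the wave sent toward the horizon, which is not observed. Xin {\it et al.}~\cite{Xin} found significantly weaker echoes than earlier prescriptions gave. Ma {\it et al.}~\cite{Ma} reconstructed the late, ringing part of this wave from numerical relativity and excised the early part. Prasad, Sarkar and Sarkar~\cite{Prasad} obtained $|\R|^2<3.5\times10^{-3}$ from GW250114 and forecast $\sim10^{-5}$, naming their plunge model as the main theoretical uncertainty. To turn a null result into a limit without such a model, one needs a {\it lower} bound on the echo. Keeping only the ringdown does not supply one, because the unknown early wave can interfere destructively with it on the way out.

In this letter we find the best possible lower bound; to our knowledge none was known. We first sum the echo energy for a Kerr remnant [Eq.~\eqref{sum}]. We then minimize it over all mergers that share a given ringdown [Eq.~\eqref{floor}], which puts a floor under the SGWB [Eq.~\eqref{main}]. Finally we construct a filter that attains the corresponding sensitivity [Eq.~\eqref{est}]. The main tool is Szeg\H{o}'s extremal theorem from prediction theory~\cite{Hoffman}.

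\noindent {\it Waves at infinity and at the horizon.--} We use linear perturbation theory on a subextremal Kerr remnant of mass $M$ and horizon angular velocity $\Omega_H$, with $G=c=1$. We treat one channel of given $(l,m)$ and parity, with $\omega$ running over the whole real line, and write $k=\omega-m\Omega_H$.

For a BH, let $Z^\infty(\omega)$ be the wave at infinity, normalized so that $dE/d\omega=|Z^\infty|^2$. Let $\sigma(v)$ be the horizon shear in this channel at advanced time $v$, and $Z(\omega)=(2\pi)^{-1/2}\int\sigma e^{i\omega v}dv$. We normalize it by the {\it heat} that it delivers,
\begin{align}
Q\equiv\delta M-\Omega_H\delta J=\int|\sigma|^2dv=\int|Z|^2d\omega .
\end{align}
Each frequency carries $\delta J/\delta M=m/\omega$, so the absorbed energy spectrum is $(\omega/k)|Z|^2$.

We also need the greybody factor $\Gamma(\omega)$. It has the sign of $\omega k$ and tends to 1 at high frequency. It vanishes only at $\omega=0$, as a power, and at the superradiant threshold $k=0$, linearly~\cite{Teukolsky}. Hence $\omega\Gamma/k$ is bounded, and it is positive for $\omega\neq0$.

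\noindent {\it Echoes from a spinning remnant.--} Now add a structure that does not mix channels, with flux-normalized reflectivity $\R(\omega)$ and round-trip delay $\tau$. The outgoing wave becomes~\cite{Mark,Maggio}
\begin{align}
Z^{\rm tot}=Z^\infty+\frac{\R\,t\,e^{ik\tau}}{1-ge^{ik\tau}}\,Z,\qquad g=\R\,\R_{\rm BH},\label{transfer}
\end{align}
where the amplitudes of the Kerr potential barrier obey $|\R_{\rm BH}|^2=1-\Gamma$ and, in our normalization, $|t|^2=\omega\Gamma/k$. We assume $|g|<1$ almost everywhere, so that the echoes decay.

For a weight $W(\omega)\geq0$, define the added energy $\Delta E[W]=\int W(|Z^{\rm tot}|^2-|Z^\infty|^2)d\omega$. We expand the cross term in a geometric series. In the squared echo term we use
\begin{align}
\frac{1-|g|^2}{|1-ge^{ik\tau}|^2}=1+2\,{\rm Re}\sum_{n\geq1}g^ne^{ink\tau}.\nonumber
\end{align}
The result is
\begin{align}
\Delta E[W]&=\int W\eta|Z|^2d\omega+\delta_\tau,\qquad \eta=\frac{|\R|^2|t|^2}{1-|g|^2},\label{sum}\\
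\delta_\tau&=2\,{\rm Re}\sum_{n\geq1}\int Ug^{n-1}e^{ink\tau}d\omega,\nonumber
\end{align}
with $U=W(\bar Z^\infty\R tZ+g\eta|Z|^2)$. The series converges absolutely if $\int|U|/(1-|g|)\,d\omega<\infty$. We assume this and that $\eta$ is bounded; for bounded $W$, both are automatic when $\sup|g|<1$.

The location of the structure enters only through $\delta_\tau$. By the Riemann--Lebesgue lemma and dominated convergence, $\delta_\tau\to0$ as $\tau\to\infty$. Integrating each term by parts gives the rate
\begin{align}
|\delta_\tau|\leq\frac2\tau\int\frac{|U'|+|Ug'|}{1-|g|}\,d\omega ,\label{error}
\end{align}
whenever the right side is finite, with jumps of $U$ counted by their size. This bound includes the beat between the main wave and the echoes. For a Planck-scale structure, $\tau$ is several hundred $M$. The efficiency $\eta$ is the phase average familiar from Fabry--P\'erot cavities. Equations~\eqref{sum} and \eqref{error} prove the insensitivity to location that was observed numerically in Refs.~\cite{DuChen,Maggio}.

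\noindent {\it Least energy of the echoes.--} Our assumption about the source is that it rings down. We choose the origin of $v$ so that
\begin{align}
\sigma(v)=\sigma_0e^{-i\omega_0v}\qquad\text{for }v>0,\label{hyp}
\end{align}
where $\omega_0=\omega_R-i\gamma$ is the fundamental quasinormal mode (QNM) frequency. For $v<0$, $\sigma$ may be {\it any} square-integrable function. We call such waves admissible. QNM ringing of the horizon is seen in numerical relativity~\cite{Mourier,Ma}, and we treat corrections to Eq.~\eqref{hyp} below.

The ringing part of the wave has heat $Q_r=|\sigma_0|^2/2\gamma$ and transform $Z_r=i\sigma_0/[\sqrt{2\pi}(\omega-\omega_0)]$. Thus $|Z_r|^2=Q_rL$, where
\begin{align}
L(\omega)=\frac{\gamma/\pi}{(\omega-\omega_R)^2+\gamma^2}.
\end{align}
This Lorentzian defines an arithmetic and a geometric mean,
\begin{align}
\langle w\rangle=\int Lw\,d\omega,\qquad G[w]=e^{\langle\ln w\rangle}.
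\end{align}
They satisfy $\langle w\rangle\geq G[w]$ and $G[w_1w_2]=G[w_1]G[w_2]$.

The map $\zeta=(\omega-\omega_0)/(\omega-\bar\omega_0)$ takes the lower half plane to the unit disk. It takes $\omega_0$ to the center, and $L\,d\omega$ to the uniform measure $d\theta/2\pi$ on the circle. The functions $Z_r\zeta^n$ with $n\geq1$ are transforms of Laguerre functions, and form an orthogonal basis for signals supported in $v<0$. The admissible waves are therefore exactly
\begin{align}
Z=Z_rF,\qquad F=1+\sum_{n\geq1}c_n\zeta^n,\qquad\sum|c_n|^2<\infty .\label{F}
\end{align}
In other words, $F$ ranges over the functions in the Hardy space $H^2$ with $F(\omega_0)=1$.

For $F\in H^2$, Jensen's inequality states that $G[|F|^2]\geq|F(\omega_0)|^2$~\cite{Hoffman}. For any bounded $w\geq0$ we therefore have
\begin{align}
\int w|Z|^2d\omega=Q_r\langle w|F|^2\rangle\geq Q_rG[w]\,G[|F|^2]\geq Q_rG[w].\nonumber
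\end{align}
To see that this cannot be improved, take $\lambda>0$ and define
\begin{align}
O_\lambda=\exp\left[\int_0^{2\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\ln(w+\lambda)\,\frac{d\theta}{4\pi}\right].\label{outer}
\end{align}
Both $O_\lambda$ and $1/O_\lambda$ are bounded and analytic in the disk. On the circle $|O_\lambda|^2=w+\lambda$, and at the center $O_\lambda(\omega_0)^2=G[w+\lambda]$. So $F_\lambda=O_\lambda(\omega_0)/O_\lambda$ is admissible, and
\begin{align}
(w+\lambda)|F_\lambda|^2=G[w+\lambda].\label{worst}
\end{align}
By monotone convergence, $G[w+\lambda]\to G[w]$ as $\lambda\to0$. We conclude that
\begin{align}
\inf_{\text{admissible }Z}\int w|Z|^2d\omega=Q_r\,G[w].\label{floor}
\end{align}
When $G[w]>0$, Eq.~\eqref{outer} also defines a bounded analytic function at $\lambda=0$, which we denote by $O$.

The argument extends in four ways.

(i) {\it Limited heat.} By Eq.~\eqref{worst}, $F_\lambda$ minimizes $\int w|Z|^2d\omega+\lambda Q$. It is thus the exact minimizer of $\int w|Z|^2d\omega$ among admissible waves whose heat does not exceed its own.

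(ii) {\it Further modes of known amplitude.} Suppose $\sigma=\sum_n\sigma_ne^{-i\omega_nv}$ for $v>0$, a finite sum. Multiplication by $O$ preserves support in $v<0$, and on $v>0$ it multiplies each mode by $O(\omega_n)$. Parseval's theorem then gives
\begin{align}
\int w|Z|^2d\omega\geq\int_0^\infty\Big|\sum_n\sigma_nO(\omega_n)e^{-i\omega_nv}\Big|^2dv .\nonumber
\end{align}

(iii) {\it Further modes of unknown amplitude.} These give $F$ simple poles at $\zeta_n=\zeta(\omega_n)$, $n\geq1$, and leave $F(\omega_0)=1$. The poles are canceled by $B=\prod_n(\zeta-\zeta_n)/(1-\bar\zeta_n\zeta)$, which is the QNM filter of Ref.~\cite{Filter} and has unit modulus on the circle. Applying Jensen's inequality to $BF$ gives the lower bound $Q_rG[w]\prod_n|\zeta_n|^2$.

(iv) {\it Any other residual.} Let $\sigma$ differ from Eq.~\eqref{hyp} at $v>0$ by a signal of heat $\delta Q$, due for example to power-law tails, nonlinearity or spheroidal mixing. By the triangle inequality, the square root of the bound falls by at most $(\delta Q\sup w)^{1/2}$.

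It remains to relate $Q_r$ to an observable. Let $E_r$ be the energy that the same QNM carries to infinity after a chosen retarded time. The QNM eigenfunction fixes the ratio of its amplitudes at the two boundaries. Hence $b=Q_r/E_r$ depends only on the remnant and on the offset between the two starting times, and not on how the mode was excited. We define
\begin{align}
\xi=b\,G[\omega\Gamma/k].\label{xi}
\end{align}
This is positive for every subextremal spin, because $\ln(\omega\Gamma/k)$ is bounded apart from a logarithmic singularity at $\omega=0$.

\noindent {\it Explicit bounds for a Schwarzschild remnant.--} In this section we take zero spin, $l=2$ and $M=1$, so that $\omega_0=0.37367-0.08896i$~\cite{Leaver}. Both parities have the greybody factor of $V=6(1-2/r)(r^{-2}-r^{-3})$~\cite{Chandra}.

We bound $G[\Gamma]$ with the trace identities of Zakharov and Faddeev~\cite{ZF}, which Lenzi and Sopuerta applied to BHs~\cite{Lenzi}. For a smooth, compactly supported $V\geq0$ and $\mu=-\pi^{-1}\ln\Gamma\geq0$, they read
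\begin{align}
\int\mu\,d\omega&=\int V\,dr_*,\qquad\int\omega^2\mu\,d\omega=\frac14\int V^2dr_*,\nonumber\\
\int\omega^4\mu\,d\omega&=\frac1{16}\int\left[2V^3+(\partial_{r_*}V)^2\right]dr_* ,\nonumber
\end{align}
where $r_*=r+2\ln(r/2-1)$. For our $V$ the right sides are integrals of polynomials in $1/r$, equal to $9/4$, $3/64$ and $61/20480$.

Since $\mu$ is even, only the even part of $L$ contributes to $\langle\mu\rangle$. With $x=\omega^2/|\omega_0|^2$, that part is
\begin{align}
\frac{\gamma}{\pi|\omega_0|^2}\,\frac{1+x}{1-cx+x^2},\qquad c=\frac{4\omega_R^2}{|\omega_0|^2}-2<1.79 .\nonumber
\end{align}
For $x\geq0$, the second fraction is less than $p=1.05+2.1x+10x^2$, because
\begin{align}
&(1-1.79x+x^2)\,p-(1+x)\nonumber\\
&\quad=10(x^2-0.79x+0.05)^2+0.05x^2+0.0105x+0.025.\nonumber
\end{align}
We apply this to smooth cutoffs of $V$ and then remove the cutoff. The greybody factors converge at each $\omega\neq0$, so Fatou's lemma gives
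\begin{align}
-\langle\ln\Gamma\rangle\leq\frac{\gamma}{|\omega_0|^2}\left[\frac{9.45}{4}+\frac{6.3}{64|\omega_0|^2}+\frac{610}{20480|\omega_0|^4}\right]<2.655 .\nonumber
\end{align}
Therefore
\begin{align}
G[\Gamma]>0.07,\qquad\xi>0.07\,b.\label{number}
\end{align}

To indicate the size of $b$, let the two starting times be those of radial light rays that leave $r=3$ together. Leaver's series~\cite{Leaver} gives $b=e^{8\gamma-4\gamma r_*(3)}/|\sum a_n|^2$ for odd parity. Here $a_{-1}=0$, $a_0=1$, and with $s_n=n-4i\omega_0$,
\begin{align}
(n+1)s_{n+1}a_{n+1}=(2s_n^2+2s_n+3)a_n-(s_n^2-4)a_{n-1}.\nonumber
\end{align}
The terms through $n=8$ sum to $-0.17-1.45i$, so $b\approx0.53$. For even parity the Chandrasekhar transformation~\cite{Chandra} multiplies this by $|2-i\omega_0|^2/|2+i\omega_0|^2$, giving $b\approx0.45$. These two values come from a truncated sum, and we use them only for illustration.

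Next, let the structure be a potential $V_p\geq0$ of {\it any} shape, with area $\A=\int V_p\,dr_*$ and tortoise width $d$. Let $X$ be the solution that is purely ingoing behind it, and put $y=X'/X+i\omega$. Then $y$ vanishes at the inner edge and obeys
\begin{align}
y'=V_p+2i\omega y-y^2 .\nonumber
\end{align}
Suppose $\varepsilon=4d(|\omega|+\A)<1$. As long as $|y|\leq2\A$, the last two terms change $y$ by at most $\varepsilon\A$, so $|y|$ never reaches $2\A$. At the outer edge we thus have $|y-\A|\leq\varepsilon\A$, and $\R=y/(2i\omega-y)$. For ${\rm Im}\,\omega\geq0$ we have $|2i\omega-\A|\geq\A$, and hence
\begin{align}
\frac{1-\varepsilon}{1+\varepsilon}\leq\left|\frac{2i\omega-\A}{\A}\,\R\right|\leq\frac{1+\varepsilon}{1-\varepsilon}.\label{shape}
\end{align}
Every thin barrier therefore reflects like a $\delta$-potential of the same area, as Ref.~\cite{DuChen} found for one family of shapes. Moreover, a passive $\R$ is bounded and analytic in the upper half plane, and $L$ is also the Poisson kernel of the point $\bar\omega_0$. Jensen's inequality and Eq.~\eqref{shape} at that point give
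\begin{align}
G[|\R|^2]\geq\left(\frac{1-\varepsilon}{1+\varepsilon}\right)^2\frac{\A^2}{(\A+2\gamma)^2+4\omega_R^2}.\label{GR}
\end{align}
These barriers meet the assumptions of Eq.~\eqref{sum}. Indeed $\eta\leq1$, and $|g|$ approaches 1 only at $\omega=0$, where $1-|g|\sim\omega^2$ while $|t|\sim|\omega|^3$.

\noindent {\it The stochastic background.--} Consider identical sources with merger rate $R_m(z)$; a general population is a sum of such classes. The SGWB is~\cite{DuChen}
\begin{align}
\Omega(f)=\frac f{\rho_c}\int_0^{z_{\max}}dz\,\frac{R_m(z)\,[dE/df]_{f(1+z)}}{(1+z)H(z)},\label{Omega}
\end{align}
with $\rho_c$ the critical density and $H$ the Hubble rate. Changing variables through $1+z=|\omega|/2\pi f$ shows that the echo contribution is $\Delta\Omega(f)=\Delta E[W_f]$. The weight is $W_f=R_m/[\rho_c(1+z)H]$ for $0\leq z\leq z_{\max}$, and zero otherwise. Equation~\eqref{sum} thus gives the Kerr background at each frequency, to all orders in $\R$.

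Integrating Eq.~\eqref{Omega} over $\ln f$ gives the energy of one source times $\rho_c^{-1}\int R_m\,dz/[(1+z)^2H]$. The same factor appears in the background $\Omega_r$ of the ringdowns, whose energy is $E_r$. We let $\tau\to\infty$, take $w=\eta$ in Eq.~\eqref{floor}, and use $\eta\geq|\R|^2|t|^2$. This yields our main result:
\begin{align}
\frac{\int\Delta\Omega\,d\ln f}{\int\Omega_r\,d\ln f}\ \geq\ b\,G[\eta]\ \geq\ \xi\,G[|\R|^2].\label{main}
\end{align}
It holds for every admissible merger and every merger rate. The first inequality is sharp, and the second becomes an equality at leading order in $\R$. At finite $\tau$ the left side changes by $\delta_\tau/E_r$, which is bounded by Eq.~\eqref{error} with $W=1$. For a Schwarzschild remnant, Eqs.~\eqref{number} and \eqref{GR} make the floor explicit for all thin barriers.

\noindent {\it Detectability.--} The appeal of the SGWB is that it needs no echo waveform. Equation~\eqref{F} allows a linear filter with the same property.

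We work to first order in the reflectivity, after a detected merger whose remnant and ringdown amplitude are known and whose main wave has been subtracted. We take both polarizations to be measured, in stationary Gaussian noise, and refer all amplitudes to the source. The data are
\begin{align}
h=PKZ+\mathfrak n,\qquad K=\R_0\,t\,e^{ik\tau_0},
\end{align}
where $\mathfrak n$ is circularly symmetric with ${\rm E}[\mathfrak n(\omega)\bar{\mathfrak n}(\omega')]=2N\delta(\omega-\omega')$. A known signal $s$ then has squared signal-to-noise ratio (SNR) $\int|s|^2d\omega/N$.

Here $\R_0(\omega)$ is a chosen reference reflectivity and $\tau_0$ is a trial delay. The unknown factor $P(\omega)$ may be any response of the form $\int_{v\leq0}e^{i\omega v}d\nu(v)$, with $\nu$ a finite complex measure. With $\R_0=1$, this includes a partial mirror at any $\tau\leq\tau_0$. For zero spin and $\R_0=1/2i\omega$, it includes every weak barrier whose reflections return by $\tau_0$, since to first order $\R=\R_0\int V_pe^{-2i\omega r_*}dr_*$.

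Set $w=|K|^2/N$, and assume that $w$ and $1/N$ are bounded and $G[w]>0$. With $O$ from Eq.~\eqref{outer}, our estimator is
\begin{align}
\hat P=\int d\omega\,L\,\frac{O}{O(\omega_0)}\,\frac{h}{KZ_r}.\label{est}
\end{align}
Its mean is $\langle OPF\rangle/O(\omega_0)$. Since $P$ is bounded and analytic in the lower half plane, $OPF$ lies in $H^2$, and its average over the circle equals its value at the center. Its variance is $\int2NL^2w\,d\omega/(G[w]|K|^2Q_rL)=2/(Q_rG[w])$. Hence, for {\it every} admissible merger,
\begin{align}
&{\rm E}\,\hat P=P(\omega_0),\qquad{\rm E}\,|\hat P-P(\omega_0)|^2=2/\rho_*^2,\label{stat}\\
&\rho_*^2=Q_rG[w]=\xi\,G[|\R_0|^2]\,\rho_r^2,\qquad\rho_r^2=E_rG[1/N].\label{rho}
\end{align}
By Eq.~\eqref{floor} applied at infinity, $\rho_r$ is the SNR left in the ringdown when the earlier signal is unconstrained, as in time-domain ringdown analyses~\cite{Isi}. The noise curve thus cancels from $\rho_*/\rho_r$. For a mirror, an overestimate of the delay multiplies $|P(\omega_0)|$ by $e^{-\gamma(\tau_0-\tau)}$, so one scans $\tau_0$ on a grid finer than $1/\gamma$. The modes in (iii) are removed by replacing $O$ with $BO$.

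This performance is optimal. Take $P$ constant, and suppose that the wave is $F_\lambda$ and is even disclosed to the analyst. By Eq.~\eqref{worst}, the matched filter has squared SNR at most $|P|^2Q_rG[w+\lambda]$, which tends to $|P|^2\rho_*^2$. By the Cram\'er--Rao bound, no unbiased estimator has a worst-case variance below that in Eq.~\eqref{stat}. By the Neyman--Pearson lemma, no test for this $P$ has a worst-case detection probability above that of a Gaussian shift of $|P|\rho_*$. Thresholding ${\rm Re}(\bar P\hat P)$ attains that probability. Equation~\eqref{est} is thus a minimax matched filter in the sense of Ref.~\cite{Poor}.

If the phase of $P$ is unknown, we use $\rho_*^2|\hat P|^2$. In noise it is $\chi^2$ with two degrees of freedom, and it exceeds $27.6$ with probability $10^{-6}$ per trial delay. For a constant reflectivity, zero spin and $b\approx0.45$, this threshold corresponds to $|\R|^2\lesssim900/\rho_r^2$. One ringdown with $\rho_r\approx550$ then reaches the level $3\times10^{-3}$ of Ref.~\cite{DuChen}, with no plunge model and no merger rate.

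We can also compare the two searches under identical assumptions. Consider an idealized catalog of well-separated events with known parameters and delays, recorded in one stream of duration $T$. Let $P$ be constant, with a common modulus. Let $\rho_j$ be the value of $\rho_*$ for event $j$, and $\gamma_j$ its redshifted damping rate. The statistic $\sum_j\rho_j^4(|\hat P_j|^2-2/\rho_j^2)$ has mean $|P|^2\sum_j\rho_j^4$, and its variance in noise is $4\sum_j\rho_j^4$. For all admissible mergers its SNR is therefore
\begin{align}
{\rm SNR}_{\rm filter}=\tfrac12|P|^2\Big(\sum_j\rho_j^4\Big)^{1/2}.
\end{align}

A background search is linear in the time-averaged power spectrum. Echoes $s_j$ with random arrival times raise this spectrum by the fraction $q=(\pi/T)\sum_j|s_j|^2/N$. There are $T\,d\omega/2\pi$ independent frequency bins in $d\omega$, so the best weighting gives ${\rm SNR}_{\rm SGWB}^2=(T/2\pi)\int q^2d\omega$. For the waves $F_\lambda$, Eq.~\eqref{worst} bounds $|s_j|^2/N$ by a multiple of $L_j$ that tends to $|P|^2\rho_j^2L_j$. We now use $\int L_j^2d\omega=1/2\pi\gamma_j$, followed by the triangle and Cauchy--Schwarz inequalities:
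\begin{align}
\inf{\rm SNR}_{\rm SGWB}\leq\frac{|P|^2}2\sum_j\frac{\rho_j^2}{\sqrt{\gamma_jT}}\leq\sqrt{\mathcal D}\ {\rm SNR}_{\rm filter}.\label{gain}
\end{align}
Here $\mathcal D=\sum_j(\gamma_jT)^{-1}$ is the fraction of time occupied by ringdowns. Gains from intermittency are known for other backgrounds~\cite{Drasco}; Eq.~\eqref{gain} establishes one for the worst case over merger waveforms.

For $10^5$ events per year with $1/\gamma_j=10$~ms, the gain is at least $\mathcal D^{-1/2}>170$. Both SNRs scale as $|\R|^2$. Our statistic has heavier tails than a Gaussian, but in noise it exceeds $\sqrt{2x}+x$ standard deviations with probability at most $e^{-x}$~\cite{Laurent}. At a false-alarm probability of $10^{-6}$ its threshold is thus at most $19.1$, against $4.75$ for a Gaussian. This leaves a gain of more than 40 in the $|\R|^2$ at which the expected statistic is guaranteed to reach threshold.

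\noindent {\it Conclusions and Discussions.--} The echo background was predicted from one merger model, zero spin and two barrier shapes. Equation~\eqref{main} shows that it is present for every merger that rings down, at any subextremal spin, for any stable reflector with $G[|\R|^2]>0$, and gives its least possible level. Equation~\eqref{est} measures the reflectivity at the complex ringdown frequency with the best precision that can be guaranteed.

The guaranteed sensitivity is weaker than the model-dependent figures of Ref.~\cite{Prasad}. Our optimality result shows that any improvement on Eq.~\eqref{rho} must come from more information about the ingoing wave, such as the heat limit in (i) or the overtones in (ii).

We have bounded $\xi$ numerically only at zero spin. At other spins it requires the Kerr QNM eigenfunction and the single integral in Eq.~\eqref{xi}. The time at which the horizon starts to ring is an input, and delaying it by $\Delta v$ multiplies $\xi$ by $e^{-2\gamma\Delta v}$. The catalog comparison neglects parameter errors, which matter for faint events. Finally, Eq.~\eqref{transfer} treats the structure as linear and stationary, so backreaction~\cite{Abedi} is covered only insofar as it can be absorbed into $\R(\omega)$.

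\end{document}
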